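\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\ch}{\mathfrak{c}}
\newcommand{\Sym}{\mathfrak{S}}
\DeclareMathOperator{\fix}{fix}
\DeclareMathOperator{\br}{br}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\Par}{par}

\title{$\Gamma$-species and the enumeration of chordal graphs\\ and of $k$-trees for all $k$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We extend Gainer-Dewar's enumeration of unlabeled $k$-trees to $k$-connected chordal graphs of tree-width at most $t$, for all $0\le k\le t\le\infty$. Three functional equations give the cycle index. They count unlabeled chordal graphs on $n$ vertices in time $e^{O(\sqrt n)}$ and labeled ones in $O(n^3)$ arithmetic operations. For fixed finite $t$ we prove that the unlabeled numbers are asymptotic to $c\,n^{-5/2}\rho^{-n}$. For $k$-trees we prove an asymptotic formula which is uniform over all $k$, and so determine the growth of the stable $k$-tree numbers.
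\end{abstract}

\section{Introduction}
\subsection{$k$-trees and chordal graphs}
A $k$-tree is built from the complete graph on $k$ vertices by repeatedly joining a new vertex to a clique of size $k$. When the size of that clique is allowed to vary, the same process yields the \emph{chordal} graphs, those with no induced cycle of length four or more. The following family runs from one class to the other.

\begin{definition}
Let $0\le k\le t\le\infty$, with $k$ finite. The species $\ch_{k,t}$ consists of the chordal graphs which have at least $k$ vertices, cannot be disconnected by deleting fewer than $k$ vertices, and have no clique of size $t+2$.
\end{definition}

These are the $k$-connected chordal graphs of tree-width at most $t$. In particular $\ch_{k,k}$ is the species of $k$-trees, $\ch_{1,\infty}$ that of connected chordal graphs, and $\ch_{0,\infty}$ that of all chordal graphs, the null graph included.

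Unlabeled $k$-trees were first counted for general $k$ by Gainer-Dewar \cite{GD}, and more simply by Gainer-Dewar and Gessel \cite{GDG}. Drmota and Jin \cite{DJ} found their asymptotic number for fixed $k$; see also \cite{JS}. The number $a_{n,k}$ of unlabeled $k$-trees with $n+k$ vertices does not depend on $k$ once $k\ge n-2$ \cite{GD,GDG}, but the growth of these \emph{stable} values appears to have remained unknown.

Labeled chordal graphs were counted by Wormald \cite{W}, and in $O(n^7)$ arithmetic operations by H\'ebert-Johnson, Lokshtanov and Vigoda \cite{HLV}. Castellv\'i, Drmota, Noy and Requil\'e \cite{CDNR} found the asymptotic number of labeled $\ch_{k,t}$-structures for finite $t$. In the unlabeled setting, Castellv\'i and Requil\'e \cite{CR} treated exact enumeration for bounded tree-width, and Sun \cite{Sun} recently counted all chordal graphs by a dynamic program running in time $n^{O(\sqrt n)}$.

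We prove three results.
\begin{enumerate}
\item Theorem~\ref{thm:ci} gives the cycle index of $\ch_{k,t}$ for all $k$ and $t$ by a system which, like that of \cite{GD}, is indexed by integer partitions. The case $k=t$ recovers the generating function of \cite{GD,GDG}. The case $t=\infty$ improves the bound of \cite{Sun} to $e^{O(\sqrt n)}$ and that of \cite{HLV} to $O(n^3)$ (Theorem~\ref{thm:time}).
\item Theorem~\ref{thm:asy} gives the asymptotic number of unlabeled $\ch_{k,t}$-structures for all fixed finite $k\le t$. This is the unlabeled counterpart of the enumeration in \cite{CDNR}, and it extends the formula of \cite{DJ} beyond $k=t$.
\item Theorem~\ref{thm:unif} gives $a_{n,k}$ asymptotically, uniformly in $k$. It shows that the Drmota--Jin formula remains valid exactly when $ke^{-n/k}\to0$, and that the stable numbers satisfy
\[
a_{n,n}\sim\frac{n^{n-2}}{n!}\,\mathrm{Bell}_{n-2}\,\Bigl(\frac{n}{\log n}\Bigr)^{1/(2e^2)} .
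\]
\end{enumerate}
We do not obtain an algorithm polynomial in both $n$ and $t$ for the unlabeled count, nor asymptotics uniform in $t$ when $k<t$.

Several ingredients are known. Splitting a chordal graph along a clique is basic to \cite{HLV,Sun}. Contractibility of the clique complex of a connected chordal graph is classical and underlies the sieve formulas in \cite{Doh}. Here we apply it equivariantly to the link of every clique, and this is what closes the system of equations.

\subsection{Notation}
Cliques may be empty. The \emph{link} of a clique $K$ is the subgraph induced by the vertices outside $K$ which are adjacent to all of $K$. For a set $C$ of vertices, $N(C)$ is the set of vertices outside $C$ with a neighbor in $C$.

A partition $\lambda$ has size $|\lambda|$, has $\ell(\lambda)$ parts, and has $m_i(\lambda)$ parts equal to $i$. Put $z_\lambda=\prod_i i^{m_i}m_i!$ and $p_\lambda=\prod_i p_i^{m_i}$. If $\sigma$ has cycle type $\lambda$, then $\lambda^m$ is the type of $\sigma^m$, and
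\[
\binom{\lambda}{\nu}=\prod_i\binom{m_i(\lambda)}{m_i(\nu)}
\]
is the number of invariant sets on which $\sigma$ has type $\nu$. The operator $p_m\circ{}$ replaces each $p_i$ by $p_{mi}$, and $\preceq$ denotes coefficientwise inequality. For species see \cite{BLL}, and for $\Gamma$-species see \cite[\S3]{Hen}.

\section{The dissymmetry theorem for chordal graphs}
Say that a graph \emph{grows from} a clique $K$ if it can be built from $K$ by repeatedly joining a new vertex to a clique whose size lies between $k$ and $t$.

\begin{lemma}\label{lem:grow}
Let $K$ be a clique of $G$ with $k\le|K|\le t+1$. Then $G\in\ch_{k,t}$ if and only if $G$ grows from $K$. Every graph in $\ch_{k,t}$ has a clique of size $k$.
\end{lemma}
\begin{proof}
The complete graph on $K$ lies in $\ch_{k,t}$, and each growth step preserves the defining conditions. Conversely, let $G\in\ch_{k,t}$. If $G$ is complete, both claims are clear. Otherwise $G$ has two nonadjacent simplicial vertices, by Dirac's theorem \cite{Dir}. (A vertex is simplicial if its neighbors form a clique.) The neighborhood of either one separates it from the other, so has size between $k$ and $t$. This gives a clique of size $k$. One of the two vertices, say $v$, lies outside $K$. Any path through $v$ can be shortened to avoid $v$, so $G-v\in\ch_{k,t}$, and we finish by induction.
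\end{proof}

In particular $\ch_{k,k}$ is indeed the species of $k$-trees.

\begin{definition}
A \emph{branch} over a clique $K$ is a graph $H$ which grows from $K$ and for which $C=V(H)\setminus K$ is nonempty and connected, with $N(C)=K$.
\end{definition}

Growth steps in different components of $G-K$ do not interact. Hence:

\begin{lemma}\label{lem:dec}
A graph $G$ grows from a clique $K$ if and only if $G[C\cup N(C)]$ is a branch over $N(C)$ for every component $C$ of $G-K$. So such a graph is an arbitrary set of branches, each over some subset of $K$.
\end{lemma}

\begin{lemma}\label{lem:link}
In a branch $H$ over $K$, the link $L$ of $K$ is nonempty and its clique complex is contractible. Moreover $k\le|K|\le t$.
\end{lemma}
\begin{proof}
Let $v$ be the last vertex added. If it is the only one, $L=\{v\}$. Otherwise $v$ has a neighbor $u\notin K$, and every other neighbor of $v$ is adjacent to $u$. So $H-v$ is again a branch over $K$. If $v\in L$ then $u\in L$, so the complex of $L$ arises from that of $L-v$ by coning off a nonempty simplex. The first claim follows by induction. The first vertex added has at least $k$ neighbors in $K$. A vertex of $L$ has at least $|K|$ neighbors when it is added, so $|K|\le t$.
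\end{proof}

Let $\gamma$ be an automorphism of a chordal graph $G$. For a $\gamma$-invariant set $J$, let $\ell(J)$ be the number of cycles of $\gamma$ on $J$. For an invariant clique $K$, let $\br(K)$ be the number of invariant components $C$ of $G-K$ with $N(C)=K$.

\begin{theorem}\label{thm:diss}
For every invariant clique $K$,
\begin{equation}\label{eq:local}
1-\br(K)=\sum_J(-1)^{\ell(J)},
\end{equation}
where $J$ runs over the invariant cliques of the link of $K$, the empty one included. If $G\in\ch_{k,t}$, then
\begin{equation}\label{eq:global}
\sum_{|K|\ge k}\bigl(1-\br(K)\bigr)=1,
\end{equation}
where $K$ runs over invariant cliques.
\end{theorem}
\begin{proof}
Apply the preceding lemmas with parameters $(0,\infty)$. A nonempty clique $J$ of the link lies in a single component $C$ of $G-K$. This component has $N(C)=K$, and it is invariant if $J$ is. For each such invariant $C$, Lemma~\ref{lem:link} and the Hopf trace formula give
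\[
\sum_{\emptyset\ne J\subseteq C}(-1)^{|J|-1}\operatorname{sgn}(\gamma|_J)=1 .
\]
The summand equals $(-1)^{\ell(J)-1}$, so \eqref{eq:local} follows.

Now sum \eqref{eq:local} over all invariant cliques $K$ and group the terms by $T=K\cup J$. The sum of $(-1)^{\ell(J)}$ over the invariant subsets $J$ of $T$ vanishes unless $T=\emptyset$, so the total is $1$. Finally, let $G\in\ch_{k,t}$ and $|K|<k$. Then $G-K$ is nonempty and connected. Each $v\in K$ has a neighbor in it, since $K\setminus\{v\}$ does not separate $G$. So $\br(K)=1$, and these cliques contribute nothing.
\end{proof}

For $k$-trees, \eqref{eq:global} is the fixed-point form of the dissymmetry theorem of \cite{GD}. Identity \eqref{eq:local} will take the place of the orientations of \cite{GD} and the colorings of \cite{GDG}.

\section{Automorphisms and cycle indices}
Fix a set $K$. The graphs which grow from $K$, with labels on the vertices outside $K$, form a $\Gamma$-species for $\Gamma=\Sym_K$. So do the branches over $K$. Let $F_\lambda$ and $A_\lambda$ be their respective $\Gamma$-cycle indices at a permutation $\sigma$ of $K$ of type $\lambda$. Explicitly, each is a sum over $n\ge0$ and over pairs $(G,\pi)$, where $G$ is a graph of the given kind on $K\sqcup[n]$, $\pi\in\Sym_n$, and $\sigma\sqcup\pi$ is an automorphism of $G$. Such a pair has weight $p_{\operatorname{type}(\pi)}/n!$.

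We use $F_\lambda$ only for $|\lambda|\ge k$, and set $F_\lambda=0$ for $|\lambda|>t+1$. By Lemma~\ref{lem:link}, $A_\lambda=0$ unless $k\le|\lambda|\le t$.

\begin{theorem}[Cycle index of $\ch_{k,t}$]\label{thm:ci}
For $k\le|\lambda|\le t+1$ we have
\begin{align}
F_\lambda&=\exp\Bigl(\sum_{m\ge1}\frac1m\sum_\nu\binom{\lambda^m}{\nu}\,p_m\circ A_\nu\Bigr),\label{eq:F}\\
(1-A_\lambda)F_\lambda&=\sum_{\mu}(-1)^{\ell(\mu)}\frac{p_\mu}{z_\mu}F_{\lambda\cup\mu}.\label{eq:A}
\end{align}
These equations determine the series $A_\lambda$ and $F_\lambda$, and the cycle index of $\ch_{k,t}$ is
\begin{equation}\label{eq:Z}
Z=\sum_{k\le|\lambda|\le t+1}\frac{p_\lambda}{z_\lambda}(1-A_\lambda)F_\lambda .
\end{equation}
\end{theorem}
\begin{proof}
Let $\mathcal B$ be the $\Sym_K$-species of branches over arbitrary subsets of $K$. Only invariant subsets contribute to its cycle index at $\sigma$, which is therefore $\sum_\nu\binom\lambda\nu A_\nu$. By Lemma~\ref{lem:dec}, a graph growing from $K$ is a set of $\mathcal B$-structures, and $\Sym_K$ acts on all of them simultaneously. The plethysm formula \cite[\S3]{Hen} gives the cycle index of such sets at $\sigma$ as $\exp\sum_m\frac1m\,p_m\circ Z_{\mathcal B}(\sigma^m)$. This is \eqref{eq:F}.

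Next sum \eqref{eq:local}, with weights, over the pairs counted by $F_\lambda$. A pair with a marked invariant branch over $K$ splits into that branch and an arbitrary remaining pair. So the left side sums to $F_\lambda-A_\lambda F_\lambda$. On the right, consider the terms in which $\pi$ has type $\mu$ on $J$, and let $j=|\mu|$. There are $\binom nj j!/z_\mu$ choices of $J$ and $\pi|_J$. By Lemma~\ref{lem:grow}, what remains to be chosen is a pair counted by $F_{\lambda\cup\mu}$, with $n-j$ labels. These terms thus sum to $(-1)^{\ell(\mu)}p_\mu F_{\lambda\cup\mu}/z_\mu$, proving \eqref{eq:A}. The same two observations, applied to \eqref{eq:global}, give \eqref{eq:Z}.

Finally, $F_\lambda$ has constant term $1$, so \eqref{eq:A} can be written
\begin{equation}\label{eq:rec}
A_\lambda=\sum_{\mu\ne\emptyset}(-1)^{\ell(\mu)-1}\frac{p_\mu}{z_\mu}\frac{F_{\lambda\cup\mu}}{F_\lambda}.
\end{equation}
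Give $p_i$ degree $i$. The $A_\nu$ have no constant terms. Their terms up to degree $d$ determine the $F_\lambda$ up to degree $d$ by \eqref{eq:F}, and hence the $A_\lambda$ up to degree $d+1$ by \eqref{eq:rec}.
\end{proof}

\section{Unlabeled enumeration and the generating function}
From now on we substitute $p_i=x^i$, keeping the same letters. Then $Z(x)$ is the generating function for unlabeled $\ch_{k,t}$-structures by vertices, and $p_m\circ A_\nu=A_\nu(x^m)$. The series $A_\lambda(x)$ counts the branches over $K$, up to isomorphisms fixing $K$ pointwise, which have an automorphism extending $\sigma$.

Let $\Par(n)=e^{O(\sqrt n)}$ be the number of partitions of $n$.

\begin{theorem}\label{thm:time}
Let $t\ge1$ and $w=\min(t,n)$. The number of unlabeled $\ch_{k,t}$-structures on $n$ vertices can be computed in time $\Par(w)\,n^{O(1)}$. The number of labeled ones can be computed in $O(wn^2)$ arithmetic operations.
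\end{theorem}
\begin{proof}
We may assume $k\le t\le n$. There are $\Par(t)\,n^{O(1)}$ partitions of size at most $t+1$. We carry out $n$ rounds of the recursion in the last proof. Each round applies two linear maps to vectors indexed by these partitions, namely
\[
(A_\lambda)\mapsto\Bigl(\sum_\nu\binom\lambda\nu A_\nu\Bigr),\qquad
(F_\lambda)\mapsto\Bigl(\sum_\mu F_{\lambda\cup\mu}\prod_i\frac{(-x^i/i)^{m_i(\mu)}}{m_i(\mu)!}\Bigr).
\]
Both kernels are products over $i$. So each map is a composite of $t+1$ maps which alter only one multiplicity $m_i$, and each of those has $O(n)$ terms per entry. The remaining work is polynomial per partition. All numbers which occur have polynomial bit length.

For labeled graphs put $p_1=x$ and $p_i=0$ for $i>1$ instead. Only the partitions $1^s$ matter, and the system becomes
\[
F_{1^s}=\exp\sum_r\binom srA_{1^r},\qquad
A_{1^s}F_{1^s}=\sum_{j\ge1}(-1)^{j-1}\frac{x^j}{j!}F_{1^{s+j}}.
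\]
There are $O(w)$ series, and each new coefficient costs $O(n)$ operations.
\end{proof}

Up to a polynomial factor, the first bound is the number of terms in P\'olya's formula for counting all graphs on $w$ vertices.

\begin{example}[$k=1$, $t=\infty$]
The recursion gives $F_\lambda=1+(2^{\ell(\lambda)}-1)x+\dotsb$ and
\begin{align*}
F_{1}&=1+x+3x^2+10x^3+43x^4+\dotsb, & F_{111}&=1+7x+54x^2+\dotsb,\\
F_{11}&=1+3x+14x^2+72x^3+\dotsb, & F_{21}&=1+3x+16x^2+\dotsb,\\
F_{2}&=1+x+4x^2+12x^3+\dotsb, & F_{3}&=1+x+3x^2+\dotsb.
\end{align*}
Substituting \eqref{eq:A} in \eqref{eq:Z} yields
\[
Z=\sum_{\lambda\neq\emptyset}(-1)^{\ell(\lambda)-1}\frac{x^{|\lambda|}}{z_\lambda}F_\lambda=x+x^2+2x^3+5x^4+15x^5+\dotsb,
\]
in agreement with the known numbers of connected chordal graphs.
\end{example}

\section{Asymptotics for bounded tree-width}
In this section $1\le t<\infty$ and $0\le k\le t$ are fixed. The signs in \eqref{eq:A} prevent a direct use of the Drmota--Lalley--Woods theorem \cite[\S VII.6]{FS}. We show that they disappear on differentiation, and then use a Perron--Frobenius argument in the same spirit.

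\subsection{A system without signs}
We index series by sets equipped with a permutation, through their cycle types. Write $S\le K$ if $S$ is a union of cycles of $K$, and $S<K$ if also $S\ne K$. The symbol $\sum'_J$ denotes a sum over one new set $J$ of each type $\mu$, with weight $1/z_\mu$. Since $\binom{\mu\cup\nu}{\mu}/z_{\mu\cup\nu}=1/(z_\mu z_\nu)$, summing in this way over $J$ and then over $I\le J$ is the same as summing independently over $I$ and $J\setminus I$.

For a set $S$ with permutation $\sigma$, let
\[
b_S=\sum_{m\ge2}\frac1m\sum_RA_{(R,\sigma^m)}(x^m),
\]
where $R$ runs over the $\sigma^m$-invariant subsets of $S$ which meet every cycle of $\sigma$. Then \eqref{eq:F} reads
\[
F_K=\exp\sum_{S\le K}(A_S+b_S).
\]
Let $\partial=x\,d/dx$. Put $\theta_S=\partial b_S+|S|$ if $S$ is a single cycle, and $\theta_S=\partial b_S$ otherwise.

For $k\le|K|\le t+1$ put $U_K=x^{|K|}F_K$ and $V_K=(1-A_K)U_K$, and for all other $K$ put $V_K=0$. Put $U_K=0$ for $|K|>t+1$. Equation \eqref{eq:A} says that $V_K=\sum'_J(-1)^{\ell(J)}U_{K\sqcup J}$ for $|K|\ge k$. Inverting, we get
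\begin{equation}\label{eq:UV}
U_K={\sum_J}'V_{K\sqcup J}.
\end{equation}
We take \eqref{eq:UV} as the definition of $U_K$ for $|K|<k$. Then $U_\emptyset=Z$ by \eqref{eq:Z}.

\begin{lemma}\label{lem:pos}
We have $\partial Z=\sum'_IU_I\theta_I$. For $k\le|K|\le t$,
\begin{equation}\label{eq:pos}
\partial A_K={\sum_{I}}'x^{|I|}E_{K,I}\Bigl(\sum_{R\le K}\theta_{R\sqcup I}+\sum_{R<K}\partial A_{R\sqcup I}\Bigr),
\end{equation}
where the sum is over $1\le|I|\le t+1-|K|$ and
\[
E_{K,I}=\frac{F_{K\sqcup I}}{F_K}=\exp\sum_{S\le K\sqcup I,\ S\not\subseteq K}(A_S+b_S).
\]
\end{lemma}
\begin{proof}
Let $\eta_S=\theta_S+\partial A_S$. For $k\le|T|\le t+1$ we have $\partial U_T=U_T\sum_{S\le T}\eta_S$, and so
\[
\partial V_T=V_T\sum_{S\le T}\eta_S-U_T\,\partial A_T.
\]
For all other $T$, both sides of this last identity vanish. Differentiate \eqref{eq:UV}, write each $S\le K\sqcup J$ as $R\sqcup I$ with $R\le K$ and $I\le J$, and sum over $J\setminus I$ using \eqref{eq:UV} again. The result is
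\[
\partial U_K={\sum_I}'U_{K\sqcup I}\Bigl(\sum_{R\le K}\eta_{R\sqcup I}-\partial A_{K\sqcup I}\Bigr).
\]
Taking $K=\emptyset$ gives the first claim. For $k\le|K|\le t$, the term $I=\emptyset$ equals $\partial U_K-U_K\partial A_K$. Cancelling $\partial U_K$ and dividing by $U_K$ gives \eqref{eq:pos}.
\end{proof}

Call a cycle \emph{long} if its length exceeds $t+1-k$, and \emph{short} otherwise. Write each type $\lambda$ with $k\le|\lambda|\le t$ as $\alpha\cup\nu$, where $\alpha$ consists of the long parts. The \emph{block} of $\alpha$ is the set of these types with $\nu\ne\emptyset$.

If $|T|\le t+1$, then every $S\le T$ with $|S|\ge k$ contains all the long cycles of $T$. Hence in \eqref{eq:pos} all cycles of $I$ are short, and every nonzero $A_S$ on the right belongs to the block of the long part of $K$. Regard the $b_S$ as given functions of $x$. The vector $a=(A_\lambda)$ of one nonempty block then satisfies a closed system
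\begin{equation}\label{eq:ode}
\partial a=P(x,a)+Q(x,a)\,\partial a,
\end{equation}
in which the entries of $P$ and $Q$ are power series with nonnegative coefficients. No entry of $P$ is zero, as one sees by taking $|I|=1$ and $R=\emptyset$. The series $A_\alpha$ with $\nu=\emptyset$ are expressed through their blocks by \eqref{eq:rec}.

\begin{lemma}\label{lem:irr}
The matrix $Q$ is nonzero and irreducible, and its support is symmetric.
\end{lemma}
\begin{proof}
The entry $Q_{\lambda\kappa}$ is nonzero exactly when $\lambda$ and $\kappa$ are the types of two incomparable invariant subsets of a set of size at most $t+1$. This relation is symmetric.

Put $k'=\max(k-|\alpha|,1)$ and $t'=t-|\alpha|$. The block consists of the $\alpha\cup\nu$ where $\nu$ has short parts and $k'\le|\nu|\le t'$. Suppose that $\nu$ has a part $i\ge2$. Then $k'+i\le t'+1$, because $i\le t+1-k$ and $i\le t'$. Replace this part by $r=\max(1,k'+i-|\nu|)$ parts equal to $1$. The new size lies between $k'$ and $t'$, and $|\nu|+r\le t'+1$, so the new type is related to the old. Repeating this, we reach a type $\alpha\cup1^r$. Any two such types, equal or not, are related, using a set of size $|\alpha|+\max(r,r')+1\le t+1$.
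\end{proof}

\subsection{The dominant singularity}
\begin{theorem}\label{thm:asy}
Let $c_n$ be the number of unlabeled $\ch_{k,t}$-structures on $n$ vertices. There are constants $c>0$ and $0<\rho<1$, depending on $k$ and $t$, such that
\[
c_n=c\,n^{-5/2}\rho^{-n}\bigl(1+O(1/n)\bigr).
\]
\end{theorem}
\begin{proof}
Let $\rho$ be the least radius of convergence of the $A_\lambda$. A graph in $\ch_{k,t}$ with $n$ vertices has $O(n)$ cliques, so
\begin{equation}\label{eq:lower}
[x^n]A_\lambda=O(n\,c_{n+|\lambda|}).
\end{equation}
For $n>t$ such a graph is a spanning subgraph of a $t$-tree. A $t$-tree has at most $tn$ edges, and the number of unlabeled $t$-trees grows exponentially \cite{DJ}. Thus $\rho>0$. By \eqref{eq:rec}, $A_{1^t}\succeq x\exp(tA_{1^t})$, so $\rho\le1/(et)<1$. Therefore the $b_S$ are analytic for $|x|<\sqrt\rho$, and $P$ and $Q$ are analytic for $|x|<\sqrt\rho$ and all $a$.

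Fix a block and write $Q(x)=Q(x,a(x))$. For $0<x<\rho$ the vectors $P$ and $\partial a$ are positive, so \eqref{eq:ode} shows that $Q(x)$ has spectral radius less than $1$. In particular $Q_{\lambda\kappa}Q_{\kappa\lambda}<1$. A nonzero entry $Q_{\lambda\kappa}$ is at least a fixed positive monomial in $x$ times $\exp A_\kappa$. By Lemma~\ref{lem:irr}, $a(x)$ stays bounded as $x\uparrow\rho$. So it converges on $|x|\le\rho$, and $Q(\rho)$ has spectral radius at most $1$.

Suppose that $|x_0|=\rho$ and $\mathrm{Id}-Q(x_0)$ is invertible. Then \eqref{eq:ode} is a regular analytic differential equation near $(x_0,a(x_0))$, so $a$ continues analytically to $x_0$. This covers every $x_0\ne\rho$. Indeed, $A_\kappa=x+\dotsb$, so each nonzero entry of $Q(x)$ has two consecutive positive coefficients, and is strictly smaller in modulus at $x_0$ than at $\rho$. It also covers $x_0=\rho$, unless $Q(\rho)$ has spectral radius $1$.

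In that remaining case call the block \emph{critical}. Let $\delta=\det(\mathrm{Id}-Q)$, and consider the analytic vector field
\[
\dot x=x\,\delta(x,a),\qquad \dot a=\adj(\mathrm{Id}-Q)\,P .
\]
At the point $(\rho,a(\rho))$ we have $\delta=0$, and $\adj(\mathrm{Id}-Q)$ is strictly positive by the Perron--Frobenius theorem. So at this point $\dot x=0$ and $\dot a>0$. Then $\dot Q$ is nonnegative and nonzero, whence
\[
\dot\delta=-\operatorname{tr}\bigl(\adj(\mathrm{Id}-Q)\,\dot Q\bigr)<0 .
\]
The integral curve through the point thus has $x(\tau)=\rho-C\tau^2+\dotsb$ with $C>0$. By \eqref{eq:ode}, the curve $(x,a(x))$, $x<\rho$, is tangent to the field. It tends to a point where the field is nonzero, so it lies on the integral curve through that point. Hence near $\rho$ each entry of $a$ is an analytic function of $\sqrt{1-x/\rho}$ with nonzero linear term.

It follows that every $A_\lambda$ is analytic on $|x|=\rho$ except possibly at $\rho$, where it is an analytic function of $\sqrt{1-x/\rho}$. By Lemma~\ref{lem:pos} the same is true of $\partial Z$. The transfer theorem \cite[\S VI.3]{FS} gives
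\[
nc_n=\bigl(c+O(1/n)\bigr)n^{-3/2}\rho^{-n}
\]
for some $c\ge0$. By the choice of $\rho$, some block is critical. For $\lambda$ in that block, $[x^n]A_\lambda$ has exact order $n^{-3/2}\rho^{-n}$. So $c>0$ by \eqref{eq:lower}.
\end{proof}

\section{Special-case behavior: $k$-trees for all $k$}
\subsection{The generating function}
Let $k=t\ge1$, and index series by permutations. For $\sigma\in\Sym_k$ and $\tau\in\Sym_{k+1}$, Theorem~\ref{thm:ci} gives
\begin{equation}\label{eq:kt}
\begin{gathered}
F_\sigma=\exp\sum_{m\ge1}\frac{A_{\sigma^m}(x^m)}m,\qquad
A_\sigma=x\exp\sum_{m\ge1}\frac{\fix(\sigma^m)}mA_{\sigma^m}(x^m),\\
F_\tau=\exp\sum_{m\ge1}\frac{\fix(\tau^m)}mA_{\tau^m-1}(x^m),\\
\sum_na_{n,k}x^n=\sum_{\lambda\vdash k}\frac{(1-A_\lambda)F_\lambda}{z_\lambda}+\sum_{\nu\vdash k+1}\frac{xF_\nu}{z_\nu}.
\end{gathered}
\end{equation}
Here $\tau^m-1$ is $\tau^m$ with one fixed point removed, and $xF_{\lambda\cup1}=A_\lambda F_\lambda$. This is the generating function of \cite{GD}, in the form of \cite[Theorem 7]{GDG}.

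Let $\sigma$ have $f$ fixed points. Separate the terms with $m\geq2$ by putting
\[
g_\sigma=\exp\sum_{m\ge2}\frac{\fix(\sigma^m)}mA_{\sigma^m}(x^m),\qquad
h_\sigma=\exp\sum_{m\ge2}\frac{A_{\sigma^m}(x^m)}m .
\]
Then $A_\sigma=xg_\sigma e^{fA_\sigma}$ and $F_\sigma=h_\sigma e^{A_\sigma}$. Lagrange inversion gives
\begin{equation}\label{eq:W}
W_\sigma:=F_\sigma\Bigl(1-\frac{fA_\sigma}{f+1}\Bigr)=h_\sigma\sum_{j\ge0}(fj+1)^{j-2}\frac{(xg_\sigma)^j}{j!}.
\end{equation}
Since $z_{\lambda\cup1}=(m_1(\lambda)+1)z_\lambda$, the last line of \eqref{eq:kt} becomes
\begin{equation}\label{eq:avg}
a_{n,k}=\frac1{k!}\sum_{\sigma\in\Sym_k}[x^n]W_\sigma+\frac1{(k+1)!}\sum_{\substack{\tau\in\Sym_{k+1}\\ \fix\tau=0}}[x^n]\,xF_\tau .
\end{equation}

For $f\ge1$, write $B_f,g_f,h_f,W_f$ for the series $A,g,h,W$ belonging to $f$-trees and the identity of $\Sym_f$. Thus $B_f=x\exp\bigl(f\sum_mB_f(x^m)/m\bigr)$ and $g_f=h_f^{\,f}$. Induction on the degree in \eqref{eq:kt} shows that $A_\sigma\preceq B_k$, and that $B_f\preceq A_\sigma$ whenever $\fix\sigma\ge f$. The same comparisons follow for $g$ and $h$. Also $W_f\preceq W_\sigma$ when $\fix\sigma=f$, and $F_\tau\preceq g_kh_k$ when $\fix\tau=0$.

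\subsection{Uniform asymptotics}
Let $\rho_f$ be the radius of convergence of $B_f$, let $\beta_f=1+\rho_fg_f'(\rho_f)/g_f(\rho_f)$, and put
\[
D(n,f)=\frac{(f\rho_f)^{-1/f}\beta_f^{3/2}}{\sqrt{2\pi}\,f^2\,f!}\;n^{-5/2}\rho_f^{-n},\qquad
d_s=\sum_{i=0}^s\frac{(-1)^i}{i!}.
\]
The result of \cite{DJ} is that $a_{n,k}\sim D(n,k)$ for fixed $k$. Since $a_{n,k}=a_{n,n}$ for $k\ge n$, the next theorem covers every $k$.

\begin{theorem}\label{thm:unif}
Uniformly for $1\le k\le n$, as $n\to\infty$,
\[
a_{n,k}=\Bigl(1+O\Bigl(\frac{\log^3n}{n}\Bigr)\Bigr)\sum_{f=1}^kd_{k-f}\,D(n,f).
\]
\end{theorem}

For $n=30$ and $k=10$, the constants tabulated in \cite{JS} give $D(n,k)\approx3.32\cdot10^{30}$, while the sum is about $3.68\cdot10^{30}$. The true value is about $3.67\cdot10^{30}$ \cite{GD}.

All implied constants below are absolute. We first need the analysis of the identity term to be uniform. The expansion of $\rho_f$ in (iii) is due to \cite{DJ}.

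\begin{lemma}\label{lem:est}
The following hold uniformly for $f\ge1$.
\begin{enumerate}
\item[(i)] $1/(4f)\le\rho_f\le1/(ef)$ and $f\rho_fg_f(\rho_f)=1/e$.
\item[(ii)] $B_f(y)=y+O(f|y|^2)$ for $|y|\le\rho_f$, and $\log g_f(x)=O(f|x|^2)$ for $|x|^2\le\rho_f$.
\item[(iii)] $xg_f'/g_f=O(1/f)$ for $|x|\le\frac54\rho_f$, and $\rho_f^{-1}=ef\exp\bigl(\frac1{2e^2f}+O(f^{-2})\bigr)$.
\item[(iv)] $w_n(f):=[x^n]W_f=f!\,D(n,f)(1+O(1/n))$ as $n\to\infty$. For all $n\ge1$ we have $[x^n](W_f-h_f)=O(f^{-2}n^{-5/2}\rho_f^{-n})$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $T(u)=ue^{T(u)}$ be the tree function, so that $fB_f=T(fxg_f)$. As $g_f\succeq1$, we have $\rho_f\le1/(ef)$. There are no more multisets than sequences, so $B_f\preceq x/(1-fB_f)$, which gives $\rho_f\ge1/(4f)$. The series $g_f$ converges for $|x|<\sqrt{\rho_f}$. So the singularity of $B_f$ occurs where $fxg_f=1/e$, and $B_f(\rho_f)=1/f$. This proves (i).

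By positivity of coefficients, $|B_f(y)-y|\le|y/\rho_f|^2/f$, and (ii) follows. In particular $\log g_f=O(1/f)$ for $|x|\le\frac32\rho_f$, and $\log g_f(\rho_f)=f\rho_f^2/2+O(f^{-2})$. Cauchy's estimate and (i) now give (iii).

For (iv), write \eqref{eq:W} as
\[
W_f=h_f+f^{-2}h_f\,Y_f(fxg_f),\qquad Y_f(u)=\frac f{f+1}\int_0^ue^{(1+1/f)T(v)}\,dv .
\]
The function $Y_f$ is analytic off $[1/e,\infty)$. With $s=\sqrt{1-eu}$ we have $T=1-\sqrt2\,s+\dotsb$. So $Y_f$ is analytic in $s$ near $0$, with no linear term and with cubic term $\frac{2\sqrt2}3e^{1/f}s^3$. Bounds for $Y_f$ on bounded sets, and for this expansion, are uniform in $f$.

Put $x=\rho_fz$. Then $fxg_f=\varphi_f(z)/e$, where $\varphi_f(z)=zg_f(\rho_fz)/g_f(\rho_f)$ satisfies $\varphi_f(1)=1$ and $\varphi_f'(1)=\beta_f$. As $f\to\infty$, $\varphi_f(z)\to z$ uniformly on $|z|\le\frac32$. For large $f$, therefore, $\varphi_f$ is injective on $|z|\le\frac54$. Being real on the real axis, it takes values in $[1,\infty)$ there only on $[1,\frac54]$. For each of the finitely many other $f$, we have $|\varphi_f(z)|<1$ for $|z|\le1$, $z\ne1$, and $\varphi_f'(1)>0$. So all the functions $f^2(W_f-h_f)$ are analytic and uniformly bounded in a single $\Delta$-domain at $z=1$. Near $1$, each is a quadratic polynomial with bounded coefficients plus
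\[
\tfrac{2\sqrt2}3\,e^{1/f}h_f(\rho_f)\,\beta_f^{3/2}(1-z)^{3/2}+O(|1-z|^{5/2}).
\]
The error in the transfer theorem \cite[\S VI.3]{FS} depends only on the domain and on these bounds. Also $e^{1/f}h_f(\rho_f)=(f\rho_f)^{-1/f}$ by (i). Finally $[x^n]h_f=O(\rho_f^{-n/2})$ by (ii), which is negligible. This proves (iv).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unif}]
The proportion of $\Sym_k$ with $f$ fixed points is $d_{k-f}/f!$. By \eqref{eq:avg} and $W_f\preceq W_\sigma$,
\[
a_{n,k}\ge L:=\sum_{f=1}^kd_{k-f}\frac{w_n(f)}{f!}.
\]
By Lemma~\ref{lem:est}(iv), it remains to prove $a_{n,k}\le(1+O(n^{-1}\log^3n))L$. The following consequence of \eqref{eq:W} will be used twice. If $0<x\le1$, $g_k(x)=O(1)$ and $\fix(\sigma)\,xg_k(x)\le1/e$, then $W_\sigma(x)=O(1)$, and so $[x^n]W_\sigma=O(x^{-n})$.

By Lemma~\ref{lem:est}(i) and (iii), there is an absolute constant $0<c<\log\frac54$ such that, for $1\le s\le k$, the point $x=\rho_ke^{cs/k}$ satisfies $kxg_k(x)\le e^{-1+s/k}$. Let $\varepsilon=c/8$.

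\emph{Case 1: $k\le\varepsilon n/\log n$.} If $\sigma$ moves $s\ge1$ points, then $\fix\sigma\le ke^{-s/k}$. Using the point $x$ just described, we get $[x^n]W_\sigma=O(\rho_k^{-n}e^{-cns/k})$. The same bound with $s=k$ holds for $[x^n]xF_\tau$. At most $k^s$ permutations move $s$ points, and $k!\le k^k$, so
\[
k!\,a_{n,k}=w_n(k)+O\Bigl(\rho_k^{-n}\sum_{s=1}^k(ke^{-cn/k})^s\Bigr)=w_n(k)+O(n^{-7}\rho_k^{-n}).
\]
Now $w_n(k)$ has order at least $n^{-9/2}\rho_k^{-n}$, and $L\ge w_n(k)/k!$. This settles the case.

\emph{Case 2: $\varepsilon n/\log n<k\le n$.} Let $f_0=\lfloor\varepsilon n/\log n\rfloor-1$. Then $d_{k-f_0}\ge1/3$, $f_0!\le e^{\varepsilon n}$ and $\rho_{f_0}^{-1}\ge ef_0$. So $L\ge f_0^n$ for large $n$. At $x=2/f_0$ we have $g_k(x)=1+o(1)$ by Lemma~\ref{lem:est}(ii). Evaluating there shows that the following are all $O(2^{-n}L)$: the terms $[x^n]xF_\tau$ in \eqref{eq:avg}, the coefficients $[x^n]h_\sigma$ for every $\sigma$, and the coefficients $[x^n]W_\sigma$ with $\fix\sigma\le f_0/8$.

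Now let $f=\fix\sigma>f_0/8$, and put
\[
\Lambda=n\log(g_\sigma/g_f)+\log(h_\sigma/h_f).
\]
Both logarithms have nonnegative coefficients. Only terms with $j\le n$ in \eqref{eq:W} contribute to $x^n$, so
\[
[x^n](W_\sigma-h_\sigma)\le[x^n](W_f-h_f)e^{\Lambda}.
\]
For $0\le i<n$ we have $n/(n-i)\le i+1$. So Lemma~\ref{lem:est}(iv) gives $[x^{n-i}](W_f-h_f)=O((2\rho_f)^iw_n(f))$, and therefore
\begin{equation}\label{eq:fine}
[x^n](W_\sigma-h_\sigma)\le w_n(f)\bigl(1+O(e^{\Lambda(2\rho_f)}-1)\bigr).
\end{equation}

Let $x=2\rho_f\le1/f$, so that $x^2\le\rho_k$. For $m\ge2$,
\[
x^m\le B_f(x^m)\le A_{\sigma^m}(x^m)\le B_k(x^m)=x^m+O(kx^{2m}).
\]
Hence
\[
\fix(\sigma^m)A_{\sigma^m}(x^m)-fB_f(x^m)=O\bigl((\fix(\sigma^m)-f)x^m+fkx^{2m}\bigr).
\]
Here $\fix(\sigma^2)-f=2m_2$, where $m_2$ is the number of $2$-cycles of $\sigma$, and $\fix(\sigma^m)-f\le k$ for every $m$. Also $\log(h_\sigma/h_f)=O(kx^4)$. Thus
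\[
\Lambda(2\rho_f)=O\Bigl(\frac{nm_2}{f^2}+\frac{nk}{f^3}\Bigr)=O\Bigl(m_2\frac{\log^2n}n+\frac{\log^3n}n\Bigr).
\]

Finally we average over the $\sigma$ with $f$ fixed points. For a uniform permutation, $\mathbb E\binom{m_2}r\le1/(2^rr!)$. At least a third of the permutations of any set of size other than $1$ are derangements. So for a uniform derangement and $0\le u\le1$,
\[
\mathbb E\,e^{um_2}-1\le3\sum_{r\ge1}\frac{(e^u-1)^r}{2^rr!}=O(u).
\]
The average of the right side of \eqref{eq:fine} is therefore $w_n(f)(1+O(n^{-1}\log^3n))$. Summing over $f$ completes the proof.
\end{proof}

\subsection{The stable numbers}
Define $\omega=\omega(n)$ by $\omega\log\omega=n$, so that $\omega\sim n/\log n$. Let $v=\sqrt n/\log n$, and let $\Phi$ be the standard normal distribution function.

\begin{corollary}
As $n\to\infty$, the following hold.
\begin{enumerate}
\item[(a)] $a_{n,n}\sim\dfrac{n^{n-2}}{n!}\,\mathrm{Bell}_{n-2}\,(n/\log n)^{1/(2e^2)}$.
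\item[(b)] If $u$ is fixed and $k=\lfloor\omega+uv\rfloor$, then $a_{n,k}/a_{n,n}\to\Phi(u)$.
\item[(c)] For $1\le k=k(n)\le n$, we have $a_{n,k}\sim D(n,k)$ if and only if $ke^{-n/k}\to0$.
\end{enumerate}
\end{corollary}
\begin{proof}
In Case 1 of the last proof, both conditions in (c) hold. So we may work in Case 2, where the terms with $f\le f_0/8$ form an exponentially small part of the sum in Theorem~\ref{thm:unif}. For the other terms, Lemma~\ref{lem:est}(iii) and Stirling's formula give, uniformly,
\begin{equation}\label{eq:D}
D(n,f)\sim\frac{n^{n-2}}{n!}\cdot\frac{f^{n-2}}{f!}\cdot e^{n/(2e^2f)}.
\end{equation}
By Dobi\'nski's formula, $q(f)=f^{n-2}/(e\,f!\,\mathrm{Bell}_{n-2})$ is a probability distribution on $f\ge1$. The quantity
\[
\log\frac{q(f+1)}{q(f)}=(n-2)\log(1+1/f)-\log(f+1)
\]
decreases in $f$. For $|f-\omega|\le n^{2/3}$ it equals $-(1+o(1))(f-\omega)/v^2+O(v^{-2})$. Hence $q$ is asymptotically normal with center $\omega$ and scale $v$, and its mass outside this window is $O(\exp(-n^{1/3}))$. The last factor in \eqref{eq:D} is $n^{O(1)}$ for $f>f_0/8$, and inside the window it is $(1+o(1))\omega^{1/(2e^2)}$. Since $0\le d_s\le1$ and $d_s\to1/e$, parts (a) and (b) follow.

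For (c), if $s\ge1$ and $k-s>f_0/8$, then \eqref{eq:D} gives, uniformly,
\[
\frac{D(n,k-s)}{D(n,k)}=k(k-1)\dotsm(k-s+1)\,(1-s/k)^n\,e^{o(s)}.
\]
This is at most $\bigl((1+o(1))ke^{-n/k}\bigr)^s$, and for $s=2$ it is asymptotic to $(ke^{-n/k})^2$. As $d_0=1$ and $d_2=1/2$, the claim follows from Theorem~\ref{thm:unif}.
\end{proof}

So although $a_{n,k}$ becomes exactly constant only at $k=n-2$, it is asymptotically constant from just above $k=\omega\sim n/\log n$.

\end{document}
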